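\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator\DPP{DPP}
\DeclareMathOperator\spec{spec}
\DeclareMathOperator\tr{tr}
\newcommand\E{\mathrm E}
\newcommand\dd{\,\mathrm d}
\newcommand\Sd{\mathbb S^d}

\begin{document}
\title{Simulation of determinantal point processes\\ on the sphere in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of simulating a determinantal point process with about $n$ points on the sphere $\Sd$. The standard algorithm needs at least of order $n^3$ operations. We bring the exponent down to one in two complementary situations. First, if the eigenvalues of the kernel are bounded away from one and the kernel decays rapidly, the process can be simulated exactly with $O(n^{1+\gamma})$ expected operations and evaluations of its resolvent kernel, for every $\gamma>0$. This follows from a screening theorem, which says that the conditional intensity at a point is essentially determined by the nearby points. Second, we treat projection processes with a squared Vandermonde density, for which the conditional intensity is not local. We show that the spherical ensemble, its versions with an analytic external field, and the eigenvalues of a complex Ginibre matrix can be simulated in $n^{1+o(1)}$ arithmetic operations, with a total variation error below any prescribed power of $1/n$. The underlying algorithm applies to arbitrarily weighted finite sets in the plane.
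\end{abstract}

\section{Introduction}

A determinantal point process (DPP) is a model for regular point patterns in which every joint intensity is a determinant formed from one kernel. Parametric DPP models were developed for $\mathbb R^d$ in \cite{LMR} and for the unit sphere $\Sd$ by M{\o}ller, Nielsen, Porcu and Rubak \cite{MNPR}. A main argument for these models is that they can be simulated, which is needed for model checking and for simulation based inference. The algorithm in use is that of \cite{HKPV}. It orthogonalizes $n$ vectors of length $n$ in order to produce $n$ points, so its cost is at least of order $n^3$, and this limits the size of the patterns that can be handled.

Much work has gone into this bottleneck; see the review \cite{LR}. For continuous DPPs there are faster rejection steps \cite{LR}, coupling from the past \cite{DFL}, and methods adapted to the Ginibre process \cite{DFV,DM}. For discrete DPPs there are methods based on matrix factorization \cite{LGD,Poulson}, and Anari, Liu and Vuong \cite{ALV} obtain a sample of size $n$ in about $n^\omega$ operations after preprocessing, where $\omega\ge2$ is the exponent of matrix multiplication. They regard this as a natural barrier, since it is the cost of evaluating one determinant. Random matrix ensembles on the line have tridiagonal models \cite{DE}, but the spherical and Ginibre ensembles are usually simulated by diagonalizing a full matrix.

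This paper shows that large classes of DPPs can be simulated at a cost which is almost linear in the number of points, and hence optimal up to lower order factors. We are not aware of an earlier result of this kind for the models of \cite{LMR,MNPR} or for the spherical and Ginibre ensembles.

Section~\ref{s:prelim} fixes the notation and the way in which cost is measured, and it introduces a family of conditional kernels.

Section~\ref{s:local} concerns kernels whose eigenvalues are at most $1-\delta$. We generate the DPP by a pure birth process whose birth rate is a kriging variance, and we prove that this variance hardly changes when distant points are ignored. Only off-diagonal decay of the kernel is needed for this; there is no assumption of smoothness, isotropy or weak interaction. For rapidly decaying kernels we obtain an exact algorithm of almost linear expected cost (Theorem~\ref{t:sim}). For kernels with polynomial decay, such as the multiquadric model of \cite{MNPR}, we obtain an explicit exponent which tends to one as the decay gets faster.

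Section~\ref{s:coulomb} concerns the opposite case of projection kernels, where the usual sequential algorithm cannot be localized \cite[Section~3.1]{LR}. We treat all DPPs whose density is a squared Vandermonde determinant on a weighted finite set, and their classical continuous counterparts (Theorem~\ref{t:coulomb}). Among these is the spherical ensemble, an isotropic process on $\mathbb S^2$ which attains the optimal values found in \cite{MNPR} for both global and local repulsiveness.

Section~\ref{s:final} discusses what remains open. The longer proofs are given in Appendices~\ref{a:screen}--\ref{a:cont}.

\section{Preliminaries}\label{s:prelim}

Section~\ref{s:facts} lists the known facts that we use, Section~\ref{s:cost} specifies the cost of an algorithm, and Section~\ref{s:cond} defines the conditional kernels.

\subsection{Notation and basic facts}\label{s:facts}

Let $\nu$ be the surface measure on $\Sd$, $s(x,y)$ the geodesic distance, and $B(x,r)$ the closed cap with centre $x$ and radius $r$. All kernels are Hermitian and positive semi-definite, and we identify a kernel with its integral operator. For a finite set $S$, let $K[S]$ be the matrix $(K(x,y))_{x,y\in S}$. We write $X\sim\DPP(K)$ if $X$ has joint intensities $\det K[S]$. The following facts hold for trace class kernels with spectrum in $[0,1]$, on any locally compact Polish space with a Radon reference measure.
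\begin{enumerate}[label=\textup{(\roman*)}]
\item An independent thinning of $X\sim\DPP(K)$ with retention probability $h(x)$ is a DPP with kernel $\sqrt hK\sqrt h$.
\item If $\spec(K)\subset[0,1)$, then $X$ has Janossy density $\det(I-K)\det L[S]$, where $L=K(I-K)^{-1}$; see \cite{ST}.
\item If $K_1\le K_2$ as operators, the two DPPs can be coupled so that $X_1\subset X_2$; see \cite{Goldman} and \cite[Theorem~3.8]{Lyons}. Hence their total variation distance is at most $\tr(K_2-K_1)$.
\end{enumerate}
The \emph{error} of an algorithm is the total variation distance between the law of its output and the target law. The letter $c$ denotes positive constants whose value may change.

\subsection{The cost of an algorithm}\label{s:cost}

We count operations on real numbers, as in the usual count $n^3$. An arithmetic operation, a comparison, an evaluation of an elementary function, and the generation of a uniform variable each have unit cost. We use two standard routines. A projection DPP of rank $k$ on $m$ points can be simulated exactly in $O(mk^2)$ operations, given a basis for the range of its kernel \cite{HKPV}. A polynomial of degree at most $m$, given by its coefficients or its zeros, can be evaluated at $m$ points, together with its derivative, in $O(m\log^2m)$ operations \cite{BM}.

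\subsection{Conditional kernels}\label{s:cond}

Here and in Section~\ref{s:local}, $K$ is a continuous kernel on $\Sd$ such that
\begin{equation}\label{e:ass}
K(x,x)\le\rho,\qquad \spec(K)\subset[0,1-\delta],
\end{equation}
where $\rho\ge2$ and $0<\delta<1$. The mean number of points is then $O(\rho)$. Put $M=(1-\delta)/\delta$.

Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$, so that $\int|f|^2\dd\nu\le(1-\delta)\|f\|_{\mathcal H}^2$. For a measurable function $h:\Sd\to[0,1]$, define
\[
Q_h(f)=\|f\|_{\mathcal H}^2-\int h|f|^2\dd\nu .
\]
Then $Q_h(f)\ge\delta\|f\|_{\mathcal H}^2$ and $\int|f|^2\dd\nu\le MQ_h(f)$. For a finite set $S$, let $K^h_S$ be the reproducing kernel of $\{f\in\mathcal H:f|_S=0\}$ with squared norm $Q_h$, and write $K^h=K^h_\emptyset$. Thus $K^h_S(x,x)$ is the maximum of $|f(x)|^2$ over $f|_S=0$ and $Q_h(f)\le1$. It decreases with $S$ and increases with $h$. Moreover, $K_S^h$ has operator norm at most $M$, and
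\begin{equation}\label{e:bounds}
K^h_S(x,x)\le\rho/\delta,\qquad \int|K^h_S(x,z)|^2\dd\nu(x)\le MK^h_S(z,z).
\end{equation}
If $K^h_S(z,z)>0$, adding the point $z$ gives
\begin{equation}\label{e:schur}
K^h_{S\cup\{z\}}(x,y)=K^h_S(x,y)-\frac{K^h_S(x,z)K^h_S(z,y)}{K^h_S(z,z)} .
\end{equation}
Hence $K^h_S(x,x)=\det K^h[S\cup\{x\}]/\det K^h[S]$ when the denominator is positive. This is the kriging variance at $x$, given $S$, for the covariance function $K^h$.

Let $g\ge0$ with $h+g\le1$. Evaluating the form $Q_h-Q_{h+g}$ on the two reproducing kernels gives
\begin{equation}\label{e:res}
K^{h+g}_S(x,y)-K^h_S(x,y)=\int K^{h+g}_S(x,z)g(z)K^h_S(z,y)\dd\nu(z).
\end{equation}
By \eqref{e:res} and the bound on the operator norm, $\|\sqrt gK_S^{h+g}(\cdot,x)\|\le(1+M)\|\sqrt gK^h_S(\cdot,x)\|$ in $L^2(\nu)$. As $1+M=1/\delta$, we obtain
\begin{equation}\label{e:harnack}
K^{h+g}_S(x,x)-K^h_S(x,x)\le\frac1\delta\int g(z)|K^h_S(x,z)|^2\dd\nu(z).
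\end{equation}

For a constant $h=t$ we have the \emph{resolvent kernel} $K^t=K(I-tK)^{-1}$. If $K$ is isotropic, with Mercer coefficient $\lambda_\ell$ of multiplicity $m_\ell$ for the spherical harmonics of degree $\ell$, then $K^t$ is the isotropic kernel with coefficients $\lambda_\ell/(1-t\lambda_\ell)$. The kernel $K^1=L$ is the one appearing in the likelihood, and $K^1_X(x,x)$ is the Papangelou conditional intensity \cite{GY}.

\section{Screening and simulation by local births}\label{s:local}

Section~\ref{s:screen} represents the DPP by a birth process and shows that the birth rate is nearly local. Section~\ref{s:sim} turns this into algorithms, and Section~\ref{s:models} applies them to parametric models.

\subsection{The screening theorem}\label{s:screen}

The decay of the kernel enters through
\[
\vartheta(r)=\iint_{s(x,y)>r}|K(x,y)|^2\dd\nu(x)\dd\nu(y),\qquad
e(R)=\frac{5^d}{\delta}\sum_{j=0}^\infty\frac{(2M)^j}{j!}\,\vartheta(2^{-j}R).
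\]
Given $h$, let $(S_t)_{0\le t\le1}$ be the pure birth process which starts at $\emptyset$ and in which, at time $t$ and in state $S$, a point is born at $z$ with rate $h(z)K^{th}_S(z,z)\dd\nu(z)$.

\begin{theorem}\label{t:screen}
Assume \eqref{e:ass}. Let $X\sim\DPP(K)$, and let $X_t$ be its independent thinning with retention probability $t\in[0,1]$.
\begin{enumerate}
\item $S_t$ is distributed as the thinning of $X$ with retention probability $th$. In particular, $S_1\sim\DPP(K)$ when $h=1$.
\item The random kernel $G_t=K^{th}_{S_t}$ satisfies $\E G_t(x,y)=K(x,y)$ and, with $0/0=0$,
\begin{equation}\label{e:qv}
\frac{\mathrm d}{\mathrm dt}\E|G_t(x,y)|^2=\E\int h(z)\frac{|G_t(x,z)|^2|G_t(z,y)|^2}{G_t(z,z)}\dd\nu(z).
\end{equation}
\item For every $R>0$,
\begin{equation}\label{e:screen}
\int\E\Bigl[K^t_{X_t\cap B(x,3R)}(x,x)-K^t_{X_t}(x,x)\Bigr]\dd\nu(x)\le e(R),
\end{equation}
and the expression in brackets is nonnegative.
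\end{enumerate}
\end{theorem}

Comments to Theorem~\ref{t:screen}, which is proved in Appendix~\ref{a:screen}:
\begin{enumerate}
\item Conditioning a DPP on a thinning of itself was studied in \cite{CG}, and revealing a configuration gradually is an instance of the localization schemes in \cite{CE}.
\item The martingale property of conditional kernels is known from \cite{BQS}. What we add is the use of \eqref{e:qv}. It splits a long-range entry of $G_t$ into two factors, one of which has at least half the range, while the other can be integrated out by \eqref{e:bounds}.
\item For $t=1$ this says that the DPP is nearly Markov: its Papangelou intensity is almost determined by the points in a small cap. It is an analogue of the screening effect in kriging \cite{Stein}. The statement is an average over the DPP, and for this reason no condition on the shape of the spectrum is needed.
\end{enumerate}

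\subsection{Results}\label{s:sim}

Generate a unit rate Poisson process of \emph{proposals} $(t,x,u)$ on $[0,1]\times\Sd\times[0,\rho/\delta]$. Start with $S=\emptyset$ and visit the proposals in increasing order of $t$. The \emph{full algorithm} adds $x$ to $S$ if $u\le K^t_S(x,x)$. The \emph{local algorithm} with range $R$ adds $x$ to $S$ if
\[
u\le K^t_{S\cap B(x,3R)}(x,x).
\]
Both return the final set $S$. The local rule is in the spirit of Vecchia's approximation for Gaussian processes \cite{Vecchia}.

For $b>0$ we consider the decay condition
\begin{equation}\label{e:decay}
|K(x,y)|\le A_b\,\rho\,\bigl(1+\rho^{1/d}s(x,y)\bigr)^{-b},
\end{equation}
where $\rho^{-1/d}$ is the natural scale for the distance between neighbouring points. In the next theorem, $K$ may vary with $\rho$, while $d$, $\delta$ and the constants in the hypotheses are fixed. In parts (a)--(c), an evaluation of $K^t(x,y)$ counts as one operation.

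\begin{theorem}\label{t:sim}
Assume \eqref{e:ass}.
\begin{enumerate}
\item The local algorithm has error at most $e(R)$ and expected cost $O(\rho(1+\rho R^d)^3\log\rho)$.
\item If \eqref{e:decay} holds for some $b>d/2$, then any error $\varepsilon\in(0,1)$ is achieved at expected cost $O(\rho\,(\rho/\varepsilon)^{3d/(2b-d)}\log\rho)$.
\item If \eqref{e:decay} holds for every $b$, then for every $\gamma>0$, $\DPP(K)$ can be simulated exactly at expected cost $O(\rho^{1+\gamma})$.
\item Suppose that $K$ is isotropic and that $\sum_{\ell>\rho^{1/d+\gamma}}m_\ell\lambda_\ell=O(\rho^{-a})$ for all $a,\gamma>0$. Then, for all $a,\gamma>0$, the local algorithm can be run from the Mercer coefficients alone, with an additional error $O(\rho^{-a})$ and an additional factor $O(\rho^\gamma)$ in the cost.
\end{enumerate}
\end{theorem}

Comments to Theorem~\ref{t:sim}:
\begin{enumerate}
\item By \eqref{e:bounds}, the full algorithm realizes the birth process with $h=1$, so it is exact by Theorem~\ref{t:screen}(a). Run both algorithms on the same proposals. They agree unless, along the full run, some $u$ falls between the two thresholds. The expected number of such proposals is the integral over $t\in[0,1]$ of the left side of \eqref{e:screen}. This gives the error bound. A proposal with $k$ other proposals within distance $3R$ costs $O(1+k^3)$, and $k$ is Poisson distributed with mean $O(\rho R^d)$. Sorting, and finding neighbours with a grid, contribute a logarithmic factor.
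\item Integrating \eqref{e:decay} gives $\vartheta(r)\le c\rho(\rho^{1/d}r)^{d-2b}$. The series $\sum_j(2M2^{2b-d})^j/j!$ converges, so
\begin{equation}\label{e:eR}
e(R)\le c\rho(\rho^{1/d}R)^{d-2b}.
\end{equation}
Now choose $R$ so that the right side equals $\varepsilon$, and use (a).
\item A local rejection is always correct. In Appendix~\ref{a:exact} we certify the local acceptances as well, and we fall back on the full algorithm in the rare case that a certificate fails.
\item This is also verified in Appendix~\ref{a:exact}.
\end{enumerate}

\subsection{Parametric models}\label{s:models}

Consider an isotropic kernel $\rho\psi(s)$ from \cite[Section~4.3]{MNPR}, with $\psi\ge0$ and $\psi(0)=1$. Its largest eigenvalue is $\rho/\rho_{\max}$, where $1/\rho_{\max}=\int\psi(s(x,y))\dd\nu(y)$. We keep the shape parameters and the ratio $\rho/\rho_{\max}<1$ fixed and let $\rho$ grow. In the following examples the scale parameter $\alpha$ is then of order $\rho^{-1/d}$.

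For the Mat\'ern, Askey, Wendland and spherical models, $\psi$ is a function of $s/\alpha$ which decays exponentially or has compact support. Thus Theorem~\ref{t:sim}(c) applies. It also applies to the Gaussian type model $\psi(s)=\exp\{-(1-\cos s)/\alpha^2\}$, whose Schoenberg coefficients are Poisson probabilities.

The multiquadric model can be written $\psi(s)=\{1+(1-\cos s)/\alpha^2\}^{-\tau}$. For $\tau>d/2$ it satisfies \eqref{e:decay} with $b=2\tau$. For a fixed error, the exponent of $\rho$ in Theorem~\ref{t:sim}(b) is therefore $1+3d/(4\tau-d)$. For $d=2$ and $\tau=10$, a value used in \cite{MNPR}, this is $22/19$.

The last two functions $\psi$ are analytic and bounded on a strip $|\operatorname{Im}s|\le c\alpha$. By Bernstein's theorem on polynomial approximation, their Mercer coefficients are at most $\rho^{O(1)}e^{-c\alpha\ell}$. Hence Theorem~\ref{t:sim}(d) applies to both.

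\section{The spherical ensemble and other Coulomb gases}\label{s:coulomb}

Section~\ref{s:cres} states the result. Section~\ref{s:ops} describes three operations which avoid large determinants, and Section~\ref{s:alg} combines them into an algorithm.

\subsection{Results}\label{s:cres}

Let $\mathcal P_n$ be the space of complex polynomials of degree less than $n$, and let $\mu$ be a measure on $\mathbb C$ for which $\|q\|_\mu^2=\int|q|^2\dd\mu$ defines a norm on $\mathcal P_n$. Denote by $\Pi_n(\mu)$ the law of the $n$-point configuration with density proportional to
\[
\prod_{i<j}|z_i-z_j|^2
\]
with respect to $\mu^{\otimes n}$. This is the two-dimensional Coulomb gas at inverse temperature two. It is the projection DPP given by the reproducing kernel of $\mathcal P_n$ in $L^2(\mu)$. For a finite set $Y$, put $p_Y(z)=\prod_{y\in Y}(z-y)$. Given that the configuration contains $Y$, the remaining points have law $\Pi_{n-|Y|}(|p_Y|^2\mu)$.

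\begin{theorem}\label{t:coulomb}
Let $n\ge2$ and $0<\varepsilon<1$. There is an absolute constant $c$ such that the following holds with
\[
\Phi(n,\Lambda)=\Lambda^{c}\exp\bigl(c\sqrt{\log n\,\log\Lambda}\bigr).
\]
\begin{enumerate}
\item Let $\mu$ consist of $m\ge n$ atoms $z$ with masses $w(z)>0$. Let $\Lambda\ge2$ be such that
\begin{equation}\label{e:Lambda}
m\le2^\Lambda,\qquad 2^{-\Lambda}\le|z-z'|\le2^\Lambda\quad\text{for distinct atoms }z,z',
\end{equation}
and such that $|\log w|\le2^\Lambda$ and $\varepsilon\ge2^{-\Lambda}$. Then $\Pi_n(\mu)$ can be simulated with error at most $\varepsilon$ in $O(m\,\Phi(n,\Lambda))$ operations.
\item Let $V$ be a fixed real analytic function on $\mathbb S^2$, evaluated at unit cost. The point process on $\mathbb S^2$ with density proportional to
\[
\prod_{i<j}\|x_i-x_j\|^2\prod_{i=1}^ne^{-nV(x_i)}
\]
can be simulated with error at most $\varepsilon$ in $O(n\,\Phi(n,2+\log(n/\varepsilon)))$ operations.
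\item The bound in \textup{(b)} also holds for the eigenvalues of an $n\times n$ matrix with independent standard complex Gaussian entries.
\end{enumerate}
In particular, if $\varepsilon$ is any fixed power of $1/n$, the cost in \textup{(b)} and \textup{(c)} is $n^{1+o(1)}$.
\end{theorem}

Comments to Theorem~\ref{t:coulomb}:
\begin{enumerate}
\item This is proved in Appendix~\ref{a:disc}. No regularity of the atoms or masses is assumed. The parameter $\Lambda$ only bounds the size of the input data.
\item For $V=0$ this is the spherical ensemble \cite{Krishnapur,AZ}. Its law is isotropic, although its kernel is not real, and its pair correlation function is $g_0(s)=1-\cos^{2n-2}(s/2)$. The measures of global and local repulsiveness in \cite[Section~4.2]{MNPR} are therefore $I(g_0)=1/n$ and $g_0''(0)=(n-1)/2$. For $n=(\ell+1)^2$ the latter is $\ell^2/2+\ell$. Both agree with the values obtained there for the most repulsive isotropic kernel. A non-constant $V$ gives an anisotropic model.
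\item This is the Ginibre ensemble, which has law $\Pi_n(e^{-|z|^2}\mathrm dA)$, where $\mathrm dA$ is area measure \cite{Ginibre}. The cost is far below the $n^2$ operations needed to write down the matrix. Parts (b) and (c) are proved in Appendix~\ref{a:cont}.
\end{enumerate}

\subsection{Resampling, replacement and compression}\label{s:ops}

Suppose that $\mu$ is as in Theorem~\ref{t:coulomb}(a) and that $S$ is a set of $n$ atoms. Define
\[
a(z)=w(z)|p_S(z)|^2\quad(z\notin S),\qquad a(y)=w(y)|p_S'(y)|^2\quad(y\in S).
\]
Under $\Pi_n(\mu)$, exchanging $y\in S$ for $z\notin S$ multiplies the probability of $S$ by
\begin{equation}\label{e:swap}
\frac{a(z)}{a(y)|z-y|^2}.
\end{equation}
Fix an integer $p\ge\max(\Lambda,3)$. We call an atom $z\notin S$ \emph{exceptional for $S$} if $a(z)>2^{4\Lambda+p}\min_{y\in S}a(y)$. We also write $\|q\|_S^2=\sum_{y\in S}w(y)|q(y)|^2$.

\begin{theorem}\label{t:ops}
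We have:
\begin{enumerate}
\item \textup{(Resampling.)} Let $\mu$ have finite support. A $k$-step keeps a uniformly chosen subset $Y$ of $n-k$ points of the current configuration and draws the other $k$ points from $\Pi_k(|p_Y|^2\mu)$. A $k$-step multiplies the relative entropy with respect to $\Pi_n(\mu)$ by at most $1-k/n$.
\item \textup{(Replacement.)} Let $\mu$ and $\mu'$ agree outside a set $Q$, and suppose that $|\,\|q\|_{\mu'}^2-\|q\|_\mu^2|\le\eta\|q\|_\mu^2$ on $\mathcal P_n$, where $\eta<1$. Take $S\sim\Pi_n(\mu)$, keep $Y=S\setminus Q$, and draw the other points from $\Pi_{n-|Y|}(|p_Y|^2\mu'|_Q)$, or arbitrarily if this law is undefined. The result is within $3n\eta$ of $\Pi_n(\mu')$ in total variation.
\item \textup{(Compression.)} Let $\mu$ satisfy \eqref{e:Lambda}, let $S$ be a set of $n$ atoms, and put $r=11p$. In $mp^{O(1)}$ operations one can find disjoint sets $Q_1,Q_2,\ldots$ of atoms outside $S$, and a measure $\mu'$ which agrees with $\mu$ outside these sets, such that:
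\begin{itemize}
\item $\mu'$ is obtained by deleting atoms and multiplying masses by factors in $[2^{-r},m]$;
\item $\mu'$ has at most $r^2+1$ atoms in each $Q_i$, and it has at most $np^{O(1)}$ atoms in all, apart from those that are exceptional for $S$;
\item for all $i$ and all $q\in\mathcal P_n$,
\begin{equation}\label{e:compress}
\Bigl|\int_{Q_i}|q|^2\dd(\mu'-\mu)\Bigr|\le2^{-p}\,\frac{|Q_i|}m\,\|q\|_S^2 .
\end{equation}
\end{itemize}
\end{enumerate}
\end{theorem}

Comments to Theorem~\ref{t:ops}, which is proved in Appendix~\ref{a:ops}:
\begin{enumerate}
\item This is a special case of the entropy contraction in \cite{CGM}; see also \cite{AJKPV}. We include a short proof.
\item Resampling only the part of a configuration that is affected by a local change is the idea behind the gate-by-gate algorithm for quantum circuits in \cite{BGL}.

We shall make replacements successively in disjoint sets $Q_1,\ldots,Q_T$. The masses in $Q_i$ then involve the new points in $Q_1,\ldots,Q_{i-1}$ and the old points in $Q_{i+1},\ldots,Q_T$. They are obtained as follows. First multiply all masses by the factor $|p_Y|^2$ of the points outside all the sets, and split the list of sets into two halves. Multiply the masses in the first half by the factor of the old points in the second half, and process the first half recursively. Then multiply the masses in the second half by the factor of the new points in the first half, and process it recursively. With $N$ atoms and points in total, this takes $O(N\log^3N)$ operations. If each $Q_i$ holds at most $k$ points, the draws take $O(Nk^2)$ further operations.
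\item The construction combines the expansions of the fast multipole method \cite{GR} with Carath\'eodory's theorem. The compressed law is again a Coulomb gas, which makes a recursion possible.
\end{enumerate}

\subsection{The algorithm}\label{s:alg}

The algorithm has integer parameters $\kappa\ge2$, $p$ and $N$, which are specified in Appendix~\ref{a:disc} and are the same in all recursive calls. If $n=1$, it draws one atom with probability proportional to its mass. Otherwise it puts the atoms in uniformly random order, lets $Z_j$ be the first $\min(2^jn,m)$ atoms, and sets $S=Z_0$. For $j=1,\ldots,J$, where $J=\lceil\log_2(m/n)\rceil$, it performs the following stage.
\begin{enumerate}[label=\arabic*.]
\item If more than $n\Lambda+p$ atoms of $Z_j$ are exceptional for $S$, declare failure and return $Z_0$. Otherwise compress $\mu|_{Z_j}$ to $\mu'$, using $S$.
\item Starting from $S$, make $N$ resampling steps for $\Pi_n(\mu')$ with $k=\lceil n/\kappa\rceil$. Each step is carried out by a recursive call with $k$ points.
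\item Replace $\mu'$ by $\mu$ in $Q_1,Q_2,\ldots$ successively, and call the resulting configuration $S$.
\end{enumerate}
The output is the final set $S$.

Step~2 reduces the number of points by a factor $\kappa$, at the price of about $\kappa$ recursive calls. Step~1 reduces the number of atoms in proportion. It needs a set $S$ with few exceptional atoms, and the sample from the previous stage is such a set. This last point rests on Clarkson's sampling argument for linear programming \cite{Clarkson}. The general plan of alternating sparsification and resampling follows \cite{ALV}, but we never compute or estimate the marginal probabilities which are needed there.

\section{Concluding remarks}\label{s:final}

We have shown that the cubic cost of simulation can be avoided for two rather different reasons. When the spectrum stays below one, conditioning preserves the decay of the kernel in mean square, and the DPP can be built from local decisions. For Coulomb gases the interaction has long range, but it is explicit and can be compressed.

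The proofs of Theorem~\ref{t:screen} and Theorem~\ref{t:sim}(a)--(c) use only upper bounds on the volume of balls and a packing bound. They therefore hold also on a flat torus or a compact window in $\mathbb R^d$, with the resolvent kernel of that space.

Some cases are not covered. Our constants deteriorate as $\delta\to0$, so the boundary case $\rho=\rho_{\max}$ is excluded. Neither method applies to the projection onto the spherical harmonics of degree at most $\ell$ when $d\ge2$, which is the most repulsive isotropic kernel in \cite{MNPR}. The algorithm of Section~\ref{s:coulomb} is not exact. Finally, our bounds count operations on real numbers. We have not analysed rounding errors or optimized constants, and we make no claim about running times for moderate $n$.

\appendix

\section{Proof of Theorem~\ref{t:screen}}\label{a:screen}

By \eqref{e:bounds}, all kernels and birth rates below are bounded. By \eqref{e:res},
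\begin{equation}\label{e:drift}
\frac{\mathrm d}{\mathrm dt}K^{th}_S(x,y)=\int K^{th}_S(x,z)h(z)K^{th}_S(z,y)\dd\nu(z).
\end{equation}

(a) Put $A=\sqrt hK\sqrt h$ and $F_t(S)=\det(I-tA)\det K^{th}[S]$. By \eqref{e:res}, $\sqrt hK^{th}\sqrt h=A(I-tA)^{-1}$, so
\[
\frac{\mathrm d}{\mathrm dt}\log\det(I-tA)=-\int h(z)K^{th}(z,z)\dd\nu(z).
\]
Let $\det K[S]>0$, as holds almost surely for the states of the process. Then \eqref{e:drift} and Jacobi's formula give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\log\det K^{th}[S]
&=\int h(z)K^{th}(z,S)K^{th}[S]^{-1}K^{th}(S,z)\dd\nu(z)\\
&=\int h(z)\bigl\{K^{th}(z,z)-K^{th}_S(z,z)\bigr\}\dd\nu(z).
\end{align*}
Thus $-\mathrm d\log F_t(S)/\mathrm dt$ is the total birth rate in state $S$. A birth at $z$ multiplies $F_t$ by $K^{th}_S(z,z)$, and $F_0(\emptyset)=1$. The joint density of exactly $k$ births before time $t$, at places $x_1,\ldots,x_k$ and times $t_1<\cdots<t_k$, therefore telescopes to $F_t(S)\prod_ih(x_i)$, where $S=\{x_1,\ldots,x_k\}$. Integrating over the times shows that $S_t$ has Janossy density $F_t(S)\prod_ith(x_i)$. This is the density of $\DPP(tA)$, and (a) follows from facts (i) and (ii).

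(b) Between births, $G_t(x,y)$ has the drift \eqref{e:drift}. By \eqref{e:schur}, it jumps by $-G_t(x,z)G_t(z,y)/G_t(z,z)$ at rate $h(z)G_t(z,z)\dd\nu(z)$. The drift compensates the jumps exactly. Hence $G_t(x,y)$ is a bounded martingale starting at $K(x,y)$, and \eqref{e:qv} is the expected rate of its quadratic variation.

(c) Fix a point $o\in\Sd$ and a function $h$. For $j\ge0$, let $r_j=2^{-j}R$ and
\[
u_j(t)=\E\int_{B(o,2R-r_j)}\int_{s(x,y)>r_j}|G_t(x,y)|^2\dd\nu(y)\dd\nu(x).
\]
We compute $u_j'$ by \eqref{e:qv}, use $h\le1$, and split the integral according to the position of $z$.

Where $s(x,z)>r_{j+1}$, we integrate out $y$ by \eqref{e:bounds}. This part is at most $Mu_{j+1}$. Where $s(x,z)\le r_{j+1}$, we have $s(z,y)>r_{j+1}$ and $z\in B(o,2R-r_{j+1})$, and we integrate out $x$ by \eqref{e:bounds}. This part is also at most $Mu_{j+1}$. So $u_j'\le2Mu_{j+1}$. The $u_j$ are uniformly bounded and $G_0=K$, so iteration gives, for $t\le1$,
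\begin{equation}\label{e:u0}
u_0(t)\le\sum_{j=0}^\infty\frac{(2M)^j}{j!}\int_{B(o,2R)}\int_{s(x,y)>r_j}|K(x,y)|^2\dd\nu(y)\dd\nu(x).
\end{equation}

Now take $h=1_B$ with $B=B(o,2R)$, so that $S_t$ is distributed as $X_t\cap B$. For $x\in B(o,R)$ we have $B\subset B(x,3R)$, and $s(x,z)>R$ for all $z\notin B$. Monotonicity in the conditioning set and \eqref{e:harnack} with $g=t(1-h)$ yield
\[
\E K^t_{X_t\cap B(x,3R)}(x,x)\le\E K^t_{S_t}(x,x)\le\E G_t(x,x)+\frac1\delta\,\E\int_{s(x,z)>R}|G_t(x,z)|^2\dd\nu(z).
\]
By (b), applied with this $h$ and with the function $1$, we have $\E G_t(x,x)=K(x,x)=\E K^t_{X_t}(x,x)$. Hence the part of the integral in \eqref{e:screen} over $B(o,R)$ is at most $u_0(t)/\delta$.

Finally, let $o$ run through a maximal set of points at mutual distances greater than $R$. The caps $B(o,R)$ cover $\Sd$. The caps $B(o,R/2)$ are disjoint, and $\nu(B(x,5R/2))\le5^d\nu(B(x,R/2))$, so each point lies in at most $5^d$ of the caps $B(o,2R)$. Summing \eqref{e:u0} over $o$ gives \eqref{e:screen}.

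\section{Proof of Theorem~\ref{t:sim}(c)--(d)}\label{a:exact}

We may assume that $\rho$ is large, since otherwise the full algorithm can be used. For a proposal $(t,x,u)$ and the current state $S$, write $T=S\cap B(x,3R)$, $v=K^t_T(x,x)$ and $v_*=K^t_S(x,x)$.

We need one bound on the conditioning of the matrices. Fact (ii) gives
\[
\E\tr L[X]^{-1}=\E\sum_{x\in X}\frac{\det L[X\setminus\{x\}]}{\det L[X]}\le\nu(\Sd).
\]
Since $K^t[X]\ge K[X]\ge\delta L[X]$, Markov's inequality shows that, for any $a>0$ and outside an event of probability $O(\rho^{-a})$,
\begin{equation}\label{e:cond}
\|K^t[S]^{-1}\|\le\rho^a\quad\text{for all }S\subset X\text{ and }t\in[0,1].
\end{equation}

(c) Let $R=\rho^{\gamma'-1/d}$ with $\gamma'=\gamma/(4d)$. Call a quantity \emph{negligible} if it is $O(\rho^{-a})$ for every $a$. By \eqref{e:eR}, $e(R)$ is negligible.

\emph{Decay of $K^t$.} We claim that $K^t(x,y)$ is negligible, uniformly for $t\in[0,1]$ and $s(x,y)\ge R$. Let $K^{(j)}$ be the kernel of the $j$th power of $K$. Then
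\begin{equation}\label{e:neumann}
K^t=\sum_{j\ge1}t^{j-1}K^{(j)},\qquad|K^{(j)}(x,y)|\le\rho(1-\delta)^{j-1},
\end{equation}
so the terms with $j>\log^2\rho$ have a negligible sum. Let $K_0$ equal $K$ at distances below $R/\log^2\rho$ and zero elsewhere. By \eqref{e:decay}, $\sup|K-K_0|$ is negligible. In particular $\|K_0\|\le1$, and telescoping shows that $\sup|K^{(j)}-K_0^{(j)}|$ is negligible, uniformly for $j\le\log^2\rho$. For these $j$, $K_0^{(j)}$ vanishes at distances at least $R$. This proves the claim, so we may assume that $|K^t(x,y)|\le\rho^{-100}$ when $s(x,y)\ge R$.

\emph{The certified algorithm.} We maintain a number $\Sigma\ge\tr K^t[S]^{-1}$, initially zero. As $K^t[S]$ increases with $t$, this bound remains valid between births.

If $u>v$, we reject the proposal. This is correct because $v\ge v_*$. Otherwise let $\beta=K^t[T]^{-1}K^t(T,x)$ be the local kriging weights, extended by zeros to $S$, and let $\beta_*$ be the weights based on all of $S$. The residual $\xi=K^t(S,x)-K^t[S]\beta$ satisfies
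\begin{equation}\label{e:resid}
\beta_*-\beta=K^t[S]^{-1}\xi,\qquad v-v_*=\xi^*K^t[S]^{-1}\xi .
\end{equation}
We compute the entries of $\xi$ at the points in $B(x,4R)$. Every other entry has modulus at most $\rho^{-100}(1+\|\beta\|_1)$. This gives an upper bound $\bar\xi$ for the Euclidean norm $|\xi|$.

If $u\le v-\Sigma\bar\xi^2$, we accept the proposal, which is correct by \eqref{e:resid}. The trace of the inverse matrix then grows by $(1+|\beta_*|^2)/v_*$, so we add
\[
\{1+(|\beta|+\Sigma\bar\xi)^2\}/u
\]
to $\Sigma$. In the remaining case $v-\Sigma\bar\xi^2<u\le v$, we switch to the full algorithm for this and all later proposals.

The output always equals that of the full algorithm, so it is exact. Without a switch, the expected cost is $O(\rho^{1+3d\gamma'}\log\rho)=O(\rho^{1+\gamma})$.

\emph{The probability of a switch.} Consider the event that, along the full run, there are at most $\rho^2$ proposals, \eqref{e:cond} holds with $a=20$, and every proposal satisfies
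\[
u\ge\rho^{-20},\qquad|u-v_*|\ge\rho^{-20},\qquad v-v_*\le\rho^{-100}.
\]
Its complement has probability $O(\rho^{-20})$. Indeed, the expected number of proposals violating one of the first two inequalities is $O(\rho^{-20})$. For the third we use Markov's inequality, since the expected sum of $v-v_*$ over all proposals is at most $\rho e(R)/\delta$.

On this event, $\beta^*K^t[T]\beta\le K^t(x,x)$ gives $|\beta|^2=O(\rho^{21})$. As $\|K^t[S]\|=O(\rho^3)$, \eqref{e:resid} gives $|\xi|^2=O(\rho^{-97})$, and hence $\bar\xi^2=O(\rho^{-97})$. By induction over the proposals, $\Sigma\bar\xi\le1$, each increment of $\Sigma$ is $O(\rho^{41})$, and $\Sigma=O(\rho^{43})$. If $u\le v$, then $u\le v_*+\rho^{-100}$, and therefore
\[
u\le v_*-\rho^{-20}\le v-\Sigma\bar\xi^2 .
\]
So there is no switch. The full algorithm costs $O(P^4)$, where $P$ is the number of proposals. By the Cauchy--Schwarz inequality, switches add $O(\rho^4\rho^{-10})$ to the expected cost. This proves (c).

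(d) Outside an event of probability $e(R)+O(\rho^{-a})$, the local and full runs agree, there are at most $\rho^2$ proposals, \eqref{e:cond} holds, and $|u-v|\ge\rho^{-a}$ for every proposal. If the values of $K^t$ are then perturbed by at most $\rho^{-3a-7}$, each $v=K^t(x,x)-K^t(x,T)K^t[T]^{-1}K^t(T,x)$ changes by $O(\rho^{-a-1})$, and no decision is altered.

This accuracy is obtained from the first $O(\log\rho)$ terms of \eqref{e:neumann}, with each Mercer series cut off at degree $\ell_0=\lfloor\rho^{1/d+\gamma/2}\rfloor$. For $d\ge2$, each term is a polynomial of degree at most $\ell_0$ in $\cos s$, whose coefficients are found in $O(\ell_0^2)=O(\rho^{1+\gamma})$ operations by the three-term recurrence for Gegenbauer polynomials. For $d=1$, it is the real part of a polynomial in $e^{is}$ with known coefficients. The values are needed only for pairs of proposals within distance $6R$, and these pairs are known in advance. Fast multipoint evaluation therefore provides all of them within the stated cost.

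\section{Proof of Theorem~\ref{t:ops}}\label{a:ops}

(a) Let $\pi=\Pi_n(\mu)$, and let $\pi'$ be another law on $n$-point sets of atoms. Put the points in uniformly random order, and let $D_j$ be the relative entropy of the first $j$ points under $\pi'$ with respect to $\pi$. Thus $D_0=0$, and $D_n$ is the relative entropy of $\pi'$.

Let $f$ be the density of the first point under $\pi'$ with respect to its law under $\pi$, and let $\varphi$ be a column vector of orthonormal polynomials for $\mu$. By the Cauchy--Binet formula and the inequality between geometric and arithmetic means,
\[
\E_\pi\prod_{z\in S}f(z)=\det\int f\varphi\varphi^*\dd\mu\le\Bigl(\frac1n\int f|\varphi|^2\dd\mu\Bigr)^n=1 .
\]
The variational formula for relative entropy gives $D_n\ge\E_{\pi'}\sum_{z\in S}\log f(z)=nD_1$.

Given the first $j$ points, $\pi$ is again a Coulomb gas. Applying the same inequality conditionally and using the chain rule, we get $D_n-D_j\ge(n-j)(D_{j+1}-D_j)$. Equivalently, $(D_n-D_j)/(n-j)$ is nondecreasing in $j$. Hence $D_{n-k}\le(1-k/n)D_n$. After a $k$-step, the relative entropy is at most $D_{n-k}$ by the data processing inequality.

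(b) Let $K$ and $K'$ be the reproducing kernels of $\mathcal P_n$ for $\mu$ and $\mu'$. The comparison of norms gives $K/(1+\eta)\le K'\le K/(1-\eta)$ as positive semi-definite kernels. On the complement of $Q$, where the reference measures agree, both $K$ and $K'$ dominate $K''=K/(1+\eta)$. The traces of $K-K''$ and $K'-K''$ on that set are at most $n\eta$ and $2n\eta$. By fact (iii), the laws of $S\setminus Q$ under $\Pi_n(\mu)$ and $\Pi_n(\mu')$ are within $3n\eta$. The other points are drawn from their correct conditional law under $\Pi_n(\mu')$.

(c) Start from a half-open square of side $2^{\Lambda+1}$ containing the atoms. Divide a square into four whenever its side exceeds $2^{-\Lambda-1}$ and the concentric square of three times its side contains a point of $S$. There are $O(\Lambda)$ generations, with at most $9n$ divisions in each, so we end with $O(n\Lambda)$ squares. A final square of side at most $2^{-\Lambda-1}$ contains at most one atom, which we leave unchanged. For each of the other final squares, let $Q_i$ be the set of its non-exceptional atoms. If $z_0$ is the centre of this square, then
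\[
|z-z_0|\le\tfrac12|y-z_0|,\qquad z\in Q_i,\ y\in S.
\]

For $q\in\mathcal P_n$, Lagrange interpolation gives
\[
w(z)|q(z)|^2=a(z)|F(z)|^2,\qquad F(z)=\sum_{y\in S}\frac{\beta_y}{z-y},\qquad\beta_y=\frac{q(y)}{p_S'(y)},
\]
and $\|q\|_S^2=\sum_ya(y)|\beta_y|^2$. Put $F_+(z)=\sum_y|\beta_y|/|z-y|$. For a non-exceptional atom $z$, the Cauchy--Schwarz inequality and \eqref{e:Lambda} yield
\[
a(z)F_+(z)^2\le\Theta:=n2^{6\Lambda+p}\|q\|_S^2 .
\]
Let $F_r$ be the Taylor polynomial of $F$ at $z_0$ of degree less than $r$. The remainder for $1/(z-y)$ is $\{(z-z_0)/(y-z_0)\}^r/(z-y)$, so $|F-F_r|\le2^{-r}F_+$ on $Q_i$. Therefore
\begin{equation}\label{e:taylor}
a(z)\bigl||F(z)|^2-|F_r(z)|^2\bigr|\le3\cdot2^{-r}\Theta,\qquad z\in Q_i .
\end{equation}

By Carath\'eodory's theorem, there are numbers $t(z)\ge0$ for $z\in Q_i$, at most $r^2+1$ of them nonzero, such that
\[
\sum_{Q_i}t(z)=|Q_i|,\qquad\sum_{Q_i}t(z)a(z)z^j\bar z^k=\sum_{Q_i}a(z)z^j\bar z^k,\quad0\le j,k<r .
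\]
These are $r^2+1$ real equations. A solution is found in $O(|Q_i|r^6)$ operations, by eliminating one atom at a time along a null vector of $r^2+2$ columns. The numbers $t(z)$ do not depend on $q$, and they satisfy $\sum ta|F_r|^2=\sum a|F_r|^2$ for every $q$.

Raise each nonzero $t(z)$ to at least $2^{-r}$, and give $\mu'$ the masses $t(z)w(z)$ on $Q_i$. By \eqref{e:taylor}, the left side of \eqref{e:compress} is at most $7|Q_i|2^{-r}\Theta$, where the raising accounts for one of the seven units. This implies \eqref{e:compress}, because
\[
7mn2^{6\Lambda+p-r}\le7\cdot2^{-2p}\le2^{-p}.
\]
The values $a(z)$ are found by multipoint evaluation. The remaining assertions are clear from the construction.

\section{Proof of Theorem~\ref{t:coulomb}(a)}\label{a:disc}

In this appendix all constants are absolute and independent of $c_0$, which is a large constant chosen below. Put
\[
\kappa=\bigl\lceil\exp\sqrt{\log n\log\Lambda}\bigr\rceil,\qquad p=\lceil c_0\Lambda\rceil,\qquad\eta=2^{-p}.
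\]
A call at depth $i$ has $n_i=\lceil n/\kappa^i\rceil$ points. The recursion ends at depth
\[
D=\lceil\log n/\log\kappa\rceil\le1+\sqrt{\log n/\log\Lambda},
\]
and $\kappa^in_i\le\kappa^D\le\kappa n$. Every call uses a subset of the original atoms, so \eqref{e:Lambda} remains valid and $J\le p$.

\emph{Mixing.} Passing to the next depth changes $\log w$ by at most $2n\Lambda+12p$. Hence $|\log w|\le2^{O(p)}$ in every call, also after compression. Every configuration in Step~2 then has probability at least $\exp(-2^{O(p)})$, so the initial relative entropy is at most $2^{O(p)}$. Take $N=\lceil c\kappa p\rceil$ with $c$ large. By Theorem~\ref{t:ops}(a) and Pinsker's inequality, $N$ exact resampling steps lead to within $\eta$ of $\Pi_{n_i}(\mu')$, from any starting point.

\emph{The error of one stage.} Let $\varepsilon_i$ be the largest error of a call at depth $i$, so $\varepsilon_D=0$. Consider a call at depth $i<D$, and condition on the order of the atoms and on the set $S$ with which a stage begins. Suppose that Step~1 does not fail. Then Step~2 has error at most $\eta+N\varepsilon_{i+1}$.

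All the intermediate measures in Step~3 give the points of this set $S$ their original masses, so their norms dominate $\|q\|_S$. By \eqref{e:compress} and Theorem~\ref{t:ops}(b), Step~3 adds an error of at most $3n\eta$. Thus the stage ends within $N\varepsilon_{i+1}+(3n+1)\eta$ of $\Pi_{n_i}(\mu|_{Z_j})$.

\emph{The probability of failure.} Suppose first that $S$ has exactly the law $\pi=\Pi_{n_i}(\mu|_{Z_{j-1}})$. If an atom of $Z_{j-1}$ is exceptional for $S$, then by \eqref{e:swap} one exchange produces a set $S'$ with $\pi(S')>2^{2\Lambda+p}\pi(S)$. Each $S'$ arises in this way from at most $mn\le2^{2\Lambda}$ sets $S$. So this event has probability at most $\eta$.

Next, given $Z_j$, the set $Z_{j-1}$ is a uniformly chosen subset containing at least half of its atoms. Fix a set of $n_i$ atoms for which more than $n_i\Lambda+p$ atoms of $Z_j$ are exceptional. The probability that none of these lies in $Z_{j-1}$ is at most $2^{-n_i\Lambda-p}$. There are at most $2^{n_i\Lambda}$ sets to consider. Hence, outside an event of probability $\eta$, every set which would cause failure has an exceptional atom in $Z_{j-1}$.

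Let $\theta_j$ be the total variation distance between the state after stage $j$ and $\Pi_{n_i}(\mu|_{Z_j})$, conditional on the order of the atoms and then averaged over it. Here failure counts as a separate state. We have $\theta_0=0$. By the last two paragraphs, failure occurs at or before stage $j$ with probability at most $\theta_{j-1}+2\eta$. Therefore
\[
\theta_j\le\theta_{j-1}+N\varepsilon_{i+1}+6n\eta .
\]
It follows that $\varepsilon_i\le pN(\varepsilon_{i+1}+6n\eta)$, and so
\[
\varepsilon_0\le6nD(pN)^D\eta\le6n^2\kappa D\,p^{cD}\,2^{-p}.
\]
The logarithm of the factor in front of $2^{-p}$ is $O(\Lambda(1+\log c_0))$. A sufficiently large absolute constant $c_0$ therefore gives $\varepsilon_0\le2^{-\Lambda}\le\varepsilon$.

\emph{The cost.} A compressed measure at depth $i$ has at most $n_ip^c$ atoms. A call at depth $i\ge1$ thus has at most $\kappa n_ip^c$ atoms. Steps~1 and~3 cost $p^c$ operations per atom, by Theorem~\ref{t:ops}(c) and comment (b) to that theorem. Preparing the masses for a recursive call costs $n_ip^c$ operations. If $T_i$ is the largest cost of a call at depth $i$, we obtain
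\[
T_0\le mp^c+\kappa p^c(n+T_1),\qquad T_i\le\kappa p^c(n_i+T_{i+1})\quad(1\le i\le D),
\]
where $T_{D+1}=0$. Using $\kappa^in_i\le\kappa n$, this gives $T_0\le mp^c+n\kappa^2p^{c(D+1)}$. With $c_0$ now fixed, the right side is $O(m\,\Phi(n,\Lambda))$.

\section{Proof of Theorem~\ref{t:coulomb}(b)--(c)}\label{a:cont}

In both cases the target is $\Pi_n(\mu)$ with $\mathrm d\mu=w\dd A$ and $w(z)=\exp\{-U(z,\bar z)\}$. For the Ginibre ensemble, $U(z,\bar z)=z\bar z$. For (b), stereographic projection gives $U(z,\bar z)=(n+1)\log(1+z\bar z)+nV$. Write $\|q\|=\|q\|_\mu$, and let $\eta=c\varepsilon$ with $c$ small. Constants may now depend on $V$.

\emph{Regular squares.} Call a square with centre $z_0$ and side $\sigma$ \emph{regular} if, on the disc $\Delta$ with centre $z_0$ and radius $4\sigma$,
\[
w(z)=|\phi(z)|^2\exp\{-E(z,\bar z)\}.
\]
Here $\phi$ is holomorphic on $\Delta$, and $E(z,\zeta)$ is holomorphic with $|E|\le1$ for $z,\bar\zeta\in\Delta$. The four quarters of a regular square are regular.

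Let $q\in\mathcal P_n$ and $g=q\phi$. The sub-mean value inequality gives $|g(z)|^2\le c\sigma^{-2}\|q\|^2$ for $|z-z_0|\le3\sigma$. So $|q|^2w$ is the restriction to $\zeta=\bar z$ of the holomorphic function $g(z)\overline{g(\bar\zeta)}e^{-E(z,\zeta)}$, which is bounded by $c\sigma^{-2}\|q\|^2$ on the bidisc of radius $3\sigma$ about $(z_0,\bar z_0)$. By Cauchy's estimates, the following holds on the square:
\begin{equation}\label{e:regular}
|q|^2w\le c\sigma^{-2}\|q\|^2,\qquad|\nabla(|q|^2w)|\le c\sigma^{-3}\|q\|^2 .
\end{equation}
Moreover, $|q|^2w$ is within $c2^{-r}\sigma^{-2}\|q\|^2$ of a polynomial in $(z,\bar z)$ of total degree less than $r$.

Fej\'er's first quadrature rule on $[-1,1]$ has the $r$ nodes $\cos\{(2j-1)\pi/(2r)\}$, has explicit weights of size at least $r^{-2}$, and is exact in degrees less than $r$. Take the product rule on the square and multiply its weights by $w$. We call the resulting measure with $r^2$ atoms the \emph{rule} of the square. It reproduces the $\mu$-integral of $|q|^2$ over the square up to an error $c2^{-r}\|q\|^2$.

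\emph{Covering the plane.} Wherever $U$ extends holomorphically, we may take
\begin{gather*}
\phi(z)=\exp\{-U(z,\bar z_0)+U(z_0,\bar z_0)/2\},\\
E(z,\zeta)=U(z,\zeta)-U(z,\bar z_0)-U(z_0,\zeta)+U(z_0,\bar z_0).
\end{gather*}
For the Ginibre ensemble, $E=(z-z_0)(\zeta-\bar z_0)$, so squares of side $1/4$ are regular. The expected number of points with $|z|>\varrho$ is a sum of $n$ gamma tail probabilities and is at most $n2^ne^{-\varrho^2/2}$.

In case (b), $U$ extends to a bidisc of radius $c(1+|z_0|)$ about $(z_0,\bar z_0)$, on which it varies by $O(n)$. This follows by compactness, using the coordinate $1/z$ when $|z_0|\ge1$. Cauchy's estimates give
\[
|E|\le cn|z-z_0||\zeta-\bar z_0|/(1+|z_0|)^2
\]
on the bidisc of half that radius. So squares of side at most $c(1+|z_0|)/\sqrt n$ are regular. The first bound in \eqref{e:regular}, in the coordinates $z$ and $1/z$, shows that the intensity on the sphere is $O(n)$. Hence the expected number of points with $|z|>\varrho$ is $O(n/\varrho^2)$. The square $[-1,1]^2$ and each frame $[-2^{j+1},2^{j+1}]^2\setminus[-2^j,2^j]^2$ can be tiled by $O(n)$ regular squares.

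In both cases we obtain a union $\Omega$ of $m_0=O(n\log(n/\eta))$ disjoint regular squares, outside which the expected number of points is at most $\eta$. Then $\Pi_n(\mu|_\Omega)$ is within $\eta$ of $\Pi_n(\mu)$. Also $\int_{\Omega^c}|q|^2\dd\mu\le\eta\|q\|^2$, because $|q|^2w/\|q\|^2$ is bounded by the intensity.

\emph{The algorithm.} Put $J=\lceil\log_2(nm_0/\eta)\rceil$ and $r=3J$. Quarter the $m_0$ squares repeatedly, and let $\mu_j$ be the sum of the rules of the squares in generation $j$, for $0\le j\le J$.

First simulate $\Pi_n(\mu_0)$ with error $\eta$ by part (a). The measure $\mu_0$ has $m_0r^2$ atoms, and its distances and masses satisfy the hypotheses with $\Lambda=O(\log(n/\eta))$.

Next pass from $\mu_j$ to $\mu_{j+1}$, for $j=0,\ldots,J-1$, by replacement in one square of generation $j$ at a time. Nothing has to be done in an empty square. At most $n$ squares are occupied, and each has at most $r^2$ points and $4r^2$ new atoms. The cost of all these replacements is therefore $nJ^{O(1)}$.

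Finally, move each point independently to a uniform position in its square of generation $J$. The total cost is as stated.

\emph{The error.} For the analysis, continue after $\mu_J$ by replacing each rule with $\mu$ itself on its square. There are $O(m_04^J)$ replacements in all, and each changes the squared norm of $q$ by at most $c2^{-r}\|q\|^2$. As $m_04^J2^{-r}\le\eta/n$, all the intermediate squared norms are at least $\|q\|^2/2$. By Theorem~\ref{t:ops}(b), the total error is $O(nm_04^J2^{-r})=O(\eta)$.

The additional replacements do not change the number of points in any square of generation $J$. Hence these counts, as produced by the algorithm, are within $O(\eta)$ of their law under $\Pi_n(\mu|_\Omega)$. Let $f$ be the symmetric density of $\Pi_n(\mu|_\Omega)$ on $\Omega^n$, and let $A_i$ average the $i$th variable over the squares of generation $J$. The output is then within $O(\eta)$ of the law with density $A_1\cdots A_nf$.

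As a function of its $i$th variable, $f$ equals $|q|^2w$ on $\Omega$ for some $q\in\mathcal P_n$. So the gradient bound in \eqref{e:regular} gives $\|f-A_if\|_1\le cm_02^{-J}$. The $A_i$ are contractions on $L^1$, and therefore
\[
\|f-A_1\cdots A_nf\|_1\le cnm_02^{-J}\le c\eta .
\]
The total error is $O(\eta)$, which is at most $\varepsilon$ by the choice of $\eta$.

\end{document}
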